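\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[lemma]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MEC}{\textsc{MEC}}
\newcommand{\GMEC}{\textsc{Gapless-$k$-MEC}}

\title{A PTAS for Polyploid and Constrained Gapless MEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Minimum Error Correction (\MEC) with an arbitrary number $k$ of haplotypes.
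Given an $n\times m$ matrix over $\{0,1,-\}$, the task is to find $k$ binary strings that minimize the total number of mismatches between the rows and their closest strings, where ``$-$'' never causes a mismatch.
In \GMEC, the binary entries of every row form an interval.
Garg and M\"omke [ESA'18] gave a quasi-polynomial time approximation scheme for $k=2$.
For $k\ge3$, we are not aware of any earlier constant-factor approximation, even in quasi-polynomial time.

We give a deterministic polynomial time approximation scheme (PTAS) for every fixed $k$.
It follows from a structural result: a weighted automaton of polynomial size, which reads the $k$ strings column by column, computes the cost of \emph{every} solution up to a factor $1\pm\eps$.
The PTAS therefore extends to all side constraints and penalties that such automata can express, including genotypes and pedigrees of fixed size with recombination costs.

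The exponent of the running time has to grow with $k$.
For every $\delta>0$, approximating \GMEC{} within a factor $(nm)^{1/2-\delta}$ is NP-hard if $k$ is part of the input, and W[1]-hard with parameter $k$.
\end{abstract}

\section{Introduction.}

An instance of the $k$-ploid minimum error correction problem is a matrix $M\in\{0,1,-\}^{n\times m}$.
A solution is a tuple $\sigma=(\sigma_1,\dots,\sigma_k)$ of strings from $\{0,1\}^m$.
Let $\dist(M_{i,*},\sigma_c)$ be the number of columns in which row $i$ has a binary entry that differs from $\sigma_c$.
We want to minimize
\[
  \cost_M(\sigma):=\sum_{i=1}^n\ \min_{1\le c\le k}\dist(M_{i,*},\sigma_c)\,,
\]
and we denote the minimum by $\opt$.
The instance is \emph{gapless} if no row has a wildcard ``$-$'' between two binary entries.
We call the restriction to such instances \GMEC.

The problem is the standard model of haplotype assembly.
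The rows are sequencing reads, the columns are variant sites, and the solution strings are the $k$ copies of a chromosome.
Humans have $k=2$, whereas cultivated potato has $k=4$ and bread wheat has $k=6$.
Often the solution has to respect further information.
The genotype, i.e., the number of ones in each column of $\sigma$, may be known.
If several relatives are sequenced, their haplotypes are linked by inheritance and recombination~\cite{GMM16}.

Some restriction on the wildcards is necessary.
For $k=2$, one gap per row already makes the problem APX-hard, as shown by Cilibrasi et al.~\cite{CIKT07}.
Bonizzoni et al.~\cite{BDK16} excluded constant factors under the unique games conjecture, gave a logarithmic approximation, and studied the polyploid problem.
For $k\ge3$ and arbitrary wildcards, deciding whether $\opt=0$ contains graph coloring, so no approximation is possible unless $\mathrm P=\mathrm{NP}$.

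The gapless case is still NP-hard~\cite{CIKT07}.
The work closest to ours is that of Garg and M\"omke~\cite{GM18}, who obtained a quasi-polynomial time approximation scheme (QPTAS) for $k=2$ without side constraints.
To our knowledge, no constant-factor approximation was known for any $k\ge3$, even in quasi-polynomial time.

\subsection{Our results.}

Throughout, $N:=nm+1$.
\begin{theorem}\label{thm:ptas}
There is a deterministic algorithm that computes a $(1+\eps)$-approximate solution to \GMEC{} in time $N^{\poly(k/\eps)}$.
In particular, there is a PTAS for every fixed $k$.
\end{theorem}

We derive Theorem~\ref{thm:ptas} from a statement about the entire objective function.
A \emph{trellis} is a directed graph with layers $1,\dots,m$ in which every arc leads from one layer to the next.
Vertices and arcs have rational weights, and each vertex carries a letter from $\{0,1\}^k$.
A path through all layers thus spells a solution column by column.
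We write $\val(\sigma)$ for the minimum weight of a path that spells $\sigma$, and $\val(\sigma)=\infty$ if there is none.

\begin{theorem}\label{thm:trellis}
Given a gapless matrix $M$, one can deterministically construct in time $N^{\poly(k/\eps)}$ a trellis such that for all solutions $\sigma$,
\[
  (1-\eps)\,\cost_M(\sigma)\le\val(\sigma)\le(1+\eps)\,\cost_M(\sigma)\,.
\]
\end{theorem}

Since the guarantee holds for all solutions, we can impose constraints afterwards.

\begin{corollary}\label{cor:apps}
For fixed $k$, there is a PTAS for minimizing $\cost_M(\sigma)+\val_{\mathcal P}(\sigma)$, where the input consists of a gapless matrix $M$ and a trellis $\mathcal P$ with non-negative weights.
There is also a PTAS for each of the following problems.
\begin{enumerate}
\item[(a)] \GMEC{} over any fixed alphabet, with a given set of allowed $k$-tuples for each column. This includes prescribed genotypes.
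\item[(b)] \MEC{} on pedigrees~\cite{GMM16} with a fixed number of individuals, gapless reads, unit correction costs, and arbitrary non-negative recombination costs.
\item[(c)] Finding a binary matrix of $\mathrm{GF}(2)$-rank (or Boolean rank) at most $r$ with the fewest mismatches to a gapless matrix, for fixed $r$.
\end{enumerate}
Furthermore, if $M$ is not gapless and $h$ of its wildcards lie between binary entries of their rows, a solution of cost at most $(1+\eps)\opt+\eps h$ can be found in time $N^{\poly(k/\eps)}$.
\end{corollary}

For matrices without wildcards, a randomized $(1+\eps)$-approximation takes time $f(k,\eps)\cdot nm$~\cite{FGL20}.
Gapless matrices behave differently: even a very coarse approximation needs an exponent that grows with $k$.

\begin{theorem}\label{thm:hard}
Let $0<\delta<1/2$.
If $k$ is part of the input, approximating \GMEC{} within a factor $(nm)^{1/2-\delta}$ is NP-hard, and it is W[1]-hard with parameter $k$.
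Under the exponential time hypothesis (ETH), it is impossible in time $f(k)N^{o(k/\log k)}$ for any computable function $f$.
\end{theorem}

Thus, for fixed $\eps$ and under ETH, the best possible exponent is $k^{\Theta(1)}$.
We have not optimized the polynomial in Theorem~\ref{thm:ptas}, and the algorithm is not meant to be practical.

\subsection{Overview of our approach.}

The QPTAS of~\cite{GM18} builds solution strings by majority votes over guessed rows.
We instead leave the strings arbitrary and ask how much an automaton has to remember in order to estimate their cost.
For fixed $k$ and $\eps$, we may use $O(\log N)$ bits.

Suppose that we have some reference solution.
We group the rows by their closest reference string, and for each group we flip columns until that string is zero.
The cost of a group is then the number of its ones, plus the cost $F$ that it would have if all its entries were zero, minus a non-negative correction $S$.

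The main difficulty is the term $F$ (Section~\ref{sec:zero}).
For $O(\log N)$ geometrically growing thresholds, we count the rows whose cost exceeds the threshold.
At a given column, these rows are determined by constantly many positions per threshold.
Storing all positions takes $\Theta(\log^2N)$ bits.
Rounding them to a fixed grid does not help, because moving a position by one column can change the cost of many rows by a large factor.

We instead round each position to an end of a nearby row, which we call a marker.
The marker may be any row from a pool whose size is proportional to a weighted count of the rows that are still unaccounted for.
If this count drops by a factor $g$ from one threshold to the next, then $O(1+\log g)$ bits describe a sufficiently small superset of the remaining rows.
These description lengths telescope to $O(\log N)$.
Different columns use different supersets, but they have to agree on the markers.
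We achieve this by consistent sampling, which we derandomize with expanders.

For the correction $S$, we can afford an additive error proportional to the cost of the reference solution (Section~\ref{sec:savings}).
We replace the rows by a sample in which $O(\log^2N)$ rows cross each column.
For any one solution, only $O(\log N)$ of them matter, and these follow a monotone pattern with a short description.

In Section~\ref{sec:general} we combine the two parts.
A shortest path in the resulting trellis gives a better reference solution, so we can start from an arbitrary one and iterate.
Section~\ref{sec:hard} contains the lower bound.

\subsection{Further related work.}

Without wildcards, the problem is Hamming $k$-median clustering.
For fixed $k$, approximation schemes are due to Ostrovsky and Rabani~\cite{OR02} and to Jiao, Xu, and Li~\cite{JXL04}.
Fomin et al.~\cite{FGL20} added column constraints.
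They, and independently Ban et al.~\cite{BBB19}, obtained approximation schemes for binary low-rank approximation.
For $k$-means with a bounded number of missing entries per row, Eiben et al.~\cite{EFG21} gave an approximation scheme and Braverman et al.~\cite{BJKW21} gave coresets.
A gapless row, however, may miss almost all entries.
DeHaan and Lee~\cite{DL26} recently gave a PTAS for maximum constraint satisfaction on interval graphs.
There one may lose an $\eps$ fraction of all constraints, which is too much when we minimize errors.

The exact dynamic programs of Patterson et al.~\cite{PMP15} and of Garg, Martin, and Marschall~\cite{GMM16} can be seen as trellises whose size is exponential in the number of rows crossing a column.
Theorem~\ref{thm:trellis} removes this dependence at the price of a factor $1\pm\eps$.

Several of our tools have a history.
Sampling the deviation from a reference solution is a standard idea for coresets~\cite{Che09,FL11}.
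Charging unresolved points to more expensive ones is familiar from successive sampling~\cite{MP04}.
Choosing an element of small hash value in order to sample consistently goes back to Broder~\cite{Bro97}, and saving randomness by expander walks to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS87}.
Our checkpoints play a role similar to that of the root columns in~\cite{GM18}, but they depend on the solution.

\subsection{Preliminaries and notation.}

We write $[m]=\{1,\dots,m\}$, and intervals of columns are sets of integers.
We delete rows without binary entries.
The binary part of row $i$ occupies the interval $I_i=[l_i,r_i]$.
Row $i$ \emph{crosses} column $a$ if $a\in I_i$, and $X_a$ is the set of rows crossing $a$.
We assume that $E:=1/\eps$ is an integer and $E\ge4$.
Constants hidden in $O(\cdot)$ are absolute.
We call a size or a running time \emph{small} if it is at most $N^{\poly(k/\eps)}$.

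The \emph{product} of two trellises consists of the pairs of vertices with the same layer and letter, and of the corresponding pairs of arcs.
Weights are added.
Its value function is the sum of the two value functions.

For a solution $\sigma$, let $\mu_c(I)$ be the number of ones of $\sigma_c$ in the interval $I$.
Let $P_c(j):=\mu_c([1,j])$ and $P_c(0):=0$.
Let $\nu_i$ be the number of ones in row $i$, and let $\chi_{ic}$ be the number of columns in which both row $i$ and $\sigma_c$ have a one.
Then $\dist(M_{i,*},\sigma_c)=\nu_i+\mu_c(I_i)-2\chi_{ic}$.
We define
\[
 \rho_i:=\min_c\mu_c(I_i)\qquad\text{and}\qquad S_i:=\rho_i+\max_c\bigl(2\chi_{ic}-\mu_c(I_i)\bigr)\,.
\]
We call $S_i$ the \emph{saving} of row $i$.
It satisfies $0\le S_i\le2\nu_i$.
With $\nu:=\sum_i\nu_i$, $F:=\sum_i\rho_i$, and $S:=\sum_iS_i$, we have
\begin{equation}\label{eq:split}
 \cost_M(\sigma)=\nu+F(\sigma)-S(\sigma)\qquad\text{and hence}\qquad F(\sigma)\le\cost_M(\sigma)+\nu\,.
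\end{equation}

\section{Instances without ones.}\label{sec:zero}

The function $F$ depends only on the intervals $I_i$.
It is the cost function of the matrix in which all binary entries are zero.
In this section we prove the following lemma.

\begin{lemma}\label{lem:F}
In small time, one can construct a trellis with $F(\sigma)\le\val(\sigma)\le(1+O(\eps))F(\sigma)$ for all $\sigma$.
\end{lemma}

\subsection{Frames and certificates.}

We define thresholds by $t_0:=0$ and $t_{s+1}:=t_s+\theta_s$, where $\theta_s$ is the largest power of two not exceeding $\max\{1,\eps t_s\}$.
Then $t_s<2E\theta_s$ and $\theta_{s+1}\in\{\theta_s,2\theta_s\}$.
Let $T$ be the first index with $t_T\ge m$.
We also set $T_0:=\lceil\log_2n\rceil+1$, and $t_s:=0$ and $\theta_s:=1$ for $-T_0\le s<0$.
The indices $s=-T_0,\dots,T-1$ are the \emph{rounds}.
Their number is $L=O(E\log N)$.

\begin{definition}[Frame]
A \emph{frame} $f$ of round $s$ consists of an index $c\in[k]$ and a range $[x,x+t_s]$, where $x$ is an integer multiple of $\theta_s$.
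Given $\sigma$, column $j$ \emph{fits} $f$ if $P_c(j-1)$ and $P_c(j)$ lie in this range.
An interval or a row fits $f$ if all of its columns do.
We write $f'\preceq f$ if both frames have the same index, the round of $f'$ is not later than that of $f$, and the range of $f'$ is contained in that of $f$.
\end{definition}

Whatever fits $f'$ also fits every $f\succeq f'$.
Let $U_s$ be the set of rows that fit no frame of round $s$, and let $\Phi:=\sum_{s=0}^{T-1}\theta_s|U_s|$.

\begin{lemma}\label{lem:frames}
(a) A column fits at most $K:=2kE$ frames of each round.
(b) If $s$ and $s+1$ are rounds, then for each frame $f'$ of round $s$ there is a frame $f\succeq f'$ of round $s+1$.
(c) $F\le\Phi\le(1+4\eps)F$.
\end{lemma}
\begin{proof}
Part (a) follows from $t_s<2E\theta_s$.
Part (b) is trivial for $s<0$.
For $s\ge0$, we round $x$ down to a multiple of $\theta_{s+1}$, which moves it by at most $\theta_s=t_{s+1}-t_s$.

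For (c), observe that $i\in U_s$ whenever $t_s<\rho_i$.
Hence row $i$ contributes at least $\rho_i$ to $\Phi$.
Conversely, if $\rho_i+\theta_s-1\le t_s$, then row $i$ fits a frame of round $s$.
So $i\in U_s$ implies $\rho_i\ge t_s-\theta_s+2$, i.e., $t_{s+1}\le\rho_i+2\theta_s-2$.
If $\theta_s>1$, then $\theta_s\le\eps t_s$ and $\rho_i\ge t_s/2$.
In either case $t_{s+1}\le(1+4\eps)\rho_i$.
The contribution of row $i$ is at most $t_{s+1}$ for the last $s$ with $i\in U_s$.
\end{proof}

To avoid counting a row several times, we give it a \emph{pivot} $\pi_i$.
Let $2^{e_i}$ be the largest power of two not exceeding $\lceil|I_i|/2\rceil$, and let $\pi_i$ be the largest multiple of $2^{e_i}$ in $I_i$.
Then
\begin{equation}\label{eq:pivot}
 2^{e_i}>|I_i|/4\qquad\text{and}\qquad|I_i|\le2(\pi_i-l_i)+1\,.
\end{equation}

\begin{definition}[Certificate]
A \emph{certificate} for $\sigma$ consists of the following data.
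\begin{itemize}
\item A set of \emph{markers}. A marker is a pair $(v,f)$ of a row $v$ and a frame $f$ such that $v$ fits $f$.
\item For each round $s$, a set $Q_s\subseteq[m]$ of \emph{checkpoints}. Consecutive elements $q<q'$ of $Q_s\cup\{0,m+1\}$ form a \emph{segment} $[q,q']$ of round $s$.
\item For each segment $[q,q']$ of round $s$, a \emph{lower bound} that is at most $q$ and an \emph{upper bound} that is at least $q'$. If $q'>q+1$, the segment also has a frame of round $s$ that $[q+1,q'-1]$ fits.
\end{itemize}
\end{definition}

\begin{definition}[Weight of a certificate]
Let $q\in Q_s$ and $i\in X_q$.
Row $i$ is \emph{cleared} at $(s,q)$ if there is a frame $f$ of round $s$ such that $I_i$ is covered by the intervals $I_v$ of the markers $(v,f')$ with $v\in X_q$ and $f'\preceq f$.
Let $\lambda$ be the lower bound of the segment ending at $q$, and $\lambda'$ the upper bound of the segment starting at $q$.
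Row $i$ is \emph{due} at $(s,q)$ if
\begin{equation}\label{eq:due}
  q\le\pi_i<\lambda'\qquad\text{or}\qquad(\pi_i<q\ \text{ and }\ l_i>\lambda)\,.
\end{equation}
The \emph{weight} of the certificate is
\[
 \sum_{s=0}^{T-1}\theta_s\sum_{q\in Q_s}\bigl|\{i\in X_q: i\text{ is due and not cleared at }(s,q)\}\bigr|\,.
\]
\end{definition}

\begin{lemma}\label{lem:sound}
Every certificate for $\sigma$ has weight at least $F(\sigma)$.
\end{lemma}
\begin{proof}
Let $i\in U_s$.
Since row $i$ fits no frame of round $s$, it is not cleared in this round, and it does not lie strictly inside a segment.
So it crosses a checkpoint.
If $[l_i,\pi_i]$ contains a checkpoint, then $i$ is due at the last one in this interval.
Otherwise it is due at the first checkpoint that it crosses.
The weight is therefore at least $\Phi\ge F$.
\end{proof}

\begin{definition}[View]
The \emph{view} of a certificate at column $a$ consists of the numbers $P_c(a-1)$ and $P_c(a)$ for all $c$, the markers whose rows cross $a$, and the following data for each round $s$:
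whether $a\in Q_s$; the bounds of the segment containing $\{a-1,a\}$ and of the segment containing $\{a,a+1\}$; and, if $a\notin Q_s$, the frame of the segment containing $a$.
\end{definition}

The view at $a$ determines the $a$th column of $\sigma$ and all terms of the weight with $q=a$.
Moreover, we can check locally whether a sequence of $m$ proposed views comes from a certificate.
Within the view at $a$, we check that
\begin{itemize}
\item each $P_c(a)-P_c(a-1)$ is zero or one, all marker rows cross $a$, and $a$ fits all stored frames;
\item for $a\notin Q_s$, the two pairs of bounds are equal; and
\item for $a\in Q_s$, the left segment has upper bound at least $a$ and the right segment has lower bound at most $a$.
\end{itemize}
In the first view we require $P_c(0)=0$ and left segments with lower bound at most $0$.
In the last view we require right segments with upper bound at least $m+1$.
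Finally, the views at $a$ and $a+1$ have to agree on all $P_c(a)$, on the markers that cross both columns, on the bounds of their common segments, and on the frames of these segments if both store them.

Consequently, any lists of views for the columns $1,\dots,m$ define a trellis whose paths are exactly the certificates with all views in the lists.
It remains to find small lists that admit a cheap certificate for every $\sigma$.

\subsection{A cheap certificate.}\label{sec:cheap}

We fix $\sigma$.
The following construction is only used in the analysis.

\subparagraph{Checkpoints.}
Let $Q_s$ be an inclusion-minimal subset of $Q_{s-1}$ (of $[m]$ in the first round) that intersects every interval of columns which fits no frame of round $s$.
Such a subset exists by Lemma~\ref{lem:frames}(b).
The interior of each segment then fits a frame, which we store in the certificate.
By minimality, every checkpoint lies in an interval that fits no frame and contains no other checkpoint.
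Therefore
\begin{equation}\label{eq:three}
 \text{an interval that contains three columns of $Q_s$ fits no frame of round $s$.}
\end{equation}
When the round is clear, we write $q_1<q_2<\cdots$ for its checkpoints, with $q_x:=0$ for $x\le0$ and $q_x:=m+1$ for $x>|Q_s|$.

The \emph{unit} $\gamma$ of a segment $[q,q']$ is the largest power of two not exceeding $\max\{1,(q'-q)/4\}$.
We obtain its \emph{coarse bounds} by rounding $q$ down and $q'$ up to multiples of $\gamma$.

\subparagraph{Pools.}
We process the rounds in order and maintain a set $R_s$ of \emph{open} rows.
In the first round, all rows are open.
Let $\eta:=\eps/(18K)$.
For a checkpoint $q=q_x$ of round $s$, we define
\[
 \beta_s(q):=\sum_{i\in R_s}\frac{|I_i\cap[q_{x-4},q_{x+4}]|}{|I_i|}\qquad\text{and}\qquad y_s(q):=\lfloor\eta\beta_s(q)\rfloor+1\,.
\]
Every column lies in at most nine of the intervals $[q_{x-4},q_{x+4}]$, and thus
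\begin{equation}\label{eq:budget}
 \sum_{q\in Q_s}(y_s(q)-1)\le9\eta|R_s|\,.
\end{equation}
At $q$ we form at most $2K+1$ \emph{pools} of round $s$.
Each consists of exactly $y:=y_s(q)$ open rows.
Ties are broken arbitrarily.
\begin{enumerate}
\item For each frame $f$ of round $s$ that $q$ fits, consider the rows of $R_s\cap X_q$ that fit $f$.
If there are fewer than $y$, all of them are \emph{lost}.
Otherwise we sort them once by increasing left end and once by decreasing right end.
In each order, the first $y$ rows form a \emph{frame pool} and the first $y-1$ rows are lost.
The rows under consideration that are not lost in this step are \emph{safe} for $(q,f)$.
\item Let $[q^-,q]$ be the segment ending at $q$.
A row $i\in R_s$ is \emph{ambiguous} at $q$ if it crosses both $q^-$ and $q$, it has $\pi_i<q$, and $l_i$ exceeds the coarse lower bound of the segment.
If there are at least $y$ ambiguous rows, then the $y$ with the largest left ends form a \emph{segment pool}.
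\end{enumerate}
For a frame $f$ of round $s$, let $C(q,f)$ be the union of the intervals of all rows that are safe for some $(q,f')$ with $f'\preceq f$.
This set is empty, or it is an interval that contains $q$ and fits $f$.
We define
\[
 R_{s+1}:=\{i:\text{there is a }q\in Q_s\cap I_i\text{ with }I_i\not\subseteq C(q,f)\text{ for all frames $f$ of round $s$}\}\,.
\]
Since $Q_s\subseteq Q_{s-1}$, Lemma~\ref{lem:frames}(b) gives $R_{s+1}\subseteq R_s$.

\subparagraph{Markers and bounds.}
After all rounds, we choose one row $v$ from each pool.
If the pool is a frame pool for $f$, then $(v,f)$ becomes a marker.
If it is a segment pool, then $l_v$ becomes the lower bound of its segment.
All other bounds are the coarse ones.
The result is a certificate.
Note that the pools and the sets $R_s$ do not depend on these choices.

\begin{lemma}\label{lem:cheap}
For every choice of rows from the pools, the weight of the certificate is at most $(1+O(\eps))F(\sigma)$.
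\end{lemma}
\begin{proof}
Let $i\in R_{s+1}\setminus U_s$.
Let $q$ be a checkpoint that witnesses $i\in R_{s+1}$, and let $f$ be a frame of round $s$ that $i$ fits.
Then $i\in R_s\cap X_q$, but $i$ is not safe for $(q,f)$.
So it is lost.
By \eqref{eq:budget}, at most $2K\cdot9\eta|R_s|$ rows are lost in round $s$.
Hence
\begin{equation}\label{eq:rec}
 |R_{s+1}|\le|U_s|+\eps|R_s|\,.
\end{equation}
For $s<0$ we have $U_s=U_0$.
Thus $|R_0|\le2|U_0|+\eps^{T_0}n$, and $|R_0|\le2|U_0|$ by integrality.
For $Z:=\sum_{s=0}^{T-1}\theta_s|R_s|$, inequality \eqref{eq:rec} and $\theta_{s+1}\le2\theta_s$ give $Z\le2\Phi+2(\Phi+\eps Z)$.
So $Z\le8\Phi$.

Consider a row that is safe for $(q,f')$.
The two markers chosen for $(q,f')$ cross $q$.
One of them extends at least as far to the left as the row, and the other at least as far to the right.
Hence they cover it.
It follows that a row that is not cleared at $(s,q)$ belongs to $R_{s+1}$.

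If all bounds were the exact segment ends, each row would be due at no more than one checkpoint per round.
Indeed, let $[q,q']$ be the segment with $q\le\pi_i<q'$.
Then $i$ could only be due at $q$ if it crosses $q$, and only at $q'$ otherwise.

The coarse upper bounds do not make any further row due.
If $i$ crosses $q$ and $\pi_i\ge q'$ for a segment $[q,q']$, then $|I_i|>q'-q$.
By \eqref{eq:pivot}, $\pi_i$ is a multiple of the unit of the segment, and thus it is at least the coarse upper bound.

The lower bound $\lambda$ of a segment $[q^-,q]$ makes a further open row $i$ due at $q$ only if $\pi_i<q$ and $\lambda<l_i\le q^-$.
Such a row is ambiguous at $q$.
By the choice of $\lambda$, there are at most $y_s(q)-1$ of them.

The number of rows counted in round $s$, with multiplicity, is therefore at most $|R_{s+1}|+9\eta|R_s|\le|U_s|+2\eps|R_s|$.
The weight is at most $\Phi+2\eps Z\le(1+16\eps)\Phi$, and Lemma~\ref{lem:frames}(c) finishes the proof.
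\end{proof}

\subsection{Small lists of views.}

Let $a$ be a column and $s$ a round, and let $x$ be the index with $q_x\le a<q_{x+1}$.
We say that the pools of round $s$ at the checkpoints among $q_{x-1},\dots,q_{x+2}$ are \emph{near} $a$.
There are at most $8K+4$ of them.
The next lemma is the core of our argument.

\begin{lemma}\label{lem:supersets}
For each column $a$, one can compute in small time a family $\mathcal V_a$ of sequences $(V_s)_s$ of row sets.
For every $\sigma$, one of these sequences has the following properties in all rounds $s$, for every choice of rows from the pools.
\begin{enumerate}
\item[(i)] $|V_s|\le(16/\eta)|Y|$ for every pool $Y$ of round $s$ near $a$.
\item[(ii)] If the row $v$ chosen from a pool $Y$ of round $s$ provides a marker or a lower bound in the view at $a$, then $Y$ is near $a$ and $v\in V_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We fix $\sigma$, construct the sequence, and then count the possible outcomes.

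We call a set $A\subseteq V$ of rows \emph{$z$-simple} in $V$ if we can cut $[m]$ into at most $z$ intervals such that, for $i\in V$, membership in $A$ depends only on the intervals that contain $l_i$ and $r_i$.
Let $z:=12K+13$.

\begin{claim}\label{cl:simple}
For each round $s$, the set $R_{s+1}\cap X_a$ is $z$-simple in $X_a$.
\end{claim}
\begin{subproof}
Consider the checkpoints $q$ among $q_{x-2},\dots,q_{x+3}$.
We cut on both sides of each such $q$ and on both sides of its at most $K$ non-empty intervals $C(q,f)$ of round $s$.
A row of $X_a$ that crosses three of these checkpoints is in $R_{s+1}$ by \eqref{eq:three}.
Any other row of $X_a$ crosses no further checkpoint, so the cuts determine whether it is in $R_{s+1}$.
\end{subproof}

\begin{claim}\label{cl:cover}
Given a row set $V$ with positive weights $w$ and an integer $g\ge1$, one can list $2^{O(z^2)}g^{2z}$ subsets of $V$ such that every $z$-simple set $A$ in $V$ is contained in a listed set $A'$ with $w(A'\setminus A)\le w(V)/g$.
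\end{claim}
\begin{subproof}
Each row $i\in V$ puts load $w(i)$ on $l_i$ and load $w(i)$ on $r_i$.
From left to right, we partition the columns into maximal blocks of load at most $w(V)/(zg)$.
A column of larger load forms its own block.
Two consecutive blocks together exceed the limit, so there are at most $4zg+1$ blocks.

The cuts for $A$ split fewer than $z$ blocks, and these blocks respect the limit.
We obtain $A'$ by adding to $A$ all rows of $V$ with an end in a split block.
Then $w(A'\setminus A)\le w(V)/g$, and $A'$ is $2z$-simple with all cuts between blocks.
There are at most $(4zg+1)^{2z}2^{4z^2}$ such sets, and we list all of them.
\end{subproof}

\subparagraph{Weights.}
Let $H_s:=[q_{x-2},q_{x+3}]$.
These intervals grow with $s$, because the sets $Q_s$ shrink.
Let $\ell_s,\ell'_s\le m+1$ be the largest powers of two such that $D_s:=[a-\ell_s+1,a+\ell'_s-1]$ is contained in $H_s$.
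Both sequences are non-decreasing in $s$.
Every interval $I\ni a$ satisfies $|I\cap D_s|\ge|I\cap H_s|/2$.
For $i\in X_a$ we define
\[
 w_s(i):=\frac{|I_i\cap D_s|}{|I_i|}=\frac{\min\{a-l_i+1,\ell_s\}+\min\{r_i-a+1,\ell'_s\}-1}{|I_i|}\,.
\]
Then $1/m\le w_s(i)\le1$.
Multiplying one of $\ell_s,\ell'_s$ by some factor increases the numerator by at most that factor.
Thus
\begin{equation}\label{eq:growth}
 w_s(i)\le\Gamma_s\,w_{s-1}(i)\,,\quad\text{where}\quad\Gamma_s:=\frac{\ell_s\ell'_s}{\ell_{s-1}\ell'_{s-1}}\quad\text{and}\quad\prod_s\Gamma_s\le(m+1)^2\,.
\end{equation}

\subparagraph{Supersets.}
Let $\alpha_s:=w_s(R_s\cap X_a)$.
As long as $\alpha_s>0$, we construct sets $W_s$ with $R_s\cap X_a\subseteq W_s\subseteq X_a$ and $w_s(W_s)\le2\alpha_s$.
In the first round we take $W_s=X_a$.
In a later round, let $g_s$ be the smallest power of two with $g_s\ge w_s(W_{s-1})/\alpha_s$.
By Claim~\ref{cl:simple}, the set $R_s\cap X_a$ is $z$-simple in $W_{s-1}$.
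Claim~\ref{cl:cover}, applied to $W_{s-1}$, $w_s$, and $g_s$, provides $W_s$.
We set
\[
 V_s:=\{i\in W_s:w_s(i)\ge1/8\}\,,
\]
and $V_s:=\emptyset$ once $\alpha_s=0$.

\subparagraph{The two properties.}
Let $Y$ be a pool of round $s$ near $a$, formed at the checkpoint $q$.
The interval in the definition of $\beta_s(q)$ contains $H_s$.
Hence $|V_s|\le16\alpha_s\le16\beta_s(q)\le16|Y|/\eta$, which is (i).

For (ii), first let $v$ provide a marker that crosses $a$.
By \eqref{eq:three}, it crosses at most two checkpoints of round $s$.
So its pool is near $a$ and $I_v\subseteq H_s$, which gives $w_s(v)\ge1/2$.

Now let $v$ provide the lower bound of a segment $[q^-,q]$ that contains $a$.
Then $q\in\{q_x,q_{x+1}\}$, and the segment lies in $I_v\cap H_s$.
Let $d:=q-q^-$.
The unit of the segment is at most $d$, so $\pi_v-l_v\le2d-2$ because $v$ is ambiguous.
By \eqref{eq:pivot}, $|I_v|\le4d$, and thus $w_s(v)\ge1/8$.
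In both cases $v\in R_s\cap X_a\subseteq W_s$, and therefore $v\in V_s$.

\subparagraph{Counting.}
By \eqref{eq:growth}, $g_s\le2w_s(W_{s-1})/\alpha_s\le4\Gamma_s\alpha_{s-1}/\alpha_s$.
All non-zero $\alpha_s$ lie in $[1/m,n]$.
The product therefore telescopes:
\[
 \prod_sg_s\le G:=4^L(m+1)^2nm\,.
\]
To compute $\mathcal V_a$, we enumerate the last round with $\alpha_s>0$, the non-decreasing sequences $(\ell_s)$ and $(\ell'_s)$, and the sequences $(g_s)$ of powers of two with product at most $G$.
These are $2^{O(L+\log N)}$ possibilities.
For each of them, we enumerate the successive choices from the lists of Claim~\ref{cl:cover}.
Their number is at most $2^{O(z^2L)}G^{2z}$, which is small.
\end{proof}

Property (i) suggests that constantly many bits per pool suffice to name a chosen row within $V_s$.
But a pool is seen by many columns, each with its own set $V_s$, and one choice has to suit them all.
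The following lemma provides such a choice.
We prove it in Appendix~\ref{app:choice}.

\begin{lemma}\label{lem:choice}
Let $\Lambda,m'\ge2$, and let $\mathcal V$ be a family of sequences $(V_1,\dots,V_L)$ of subsets of $[n]$.
In time $|\mathcal V|\,n^{O(1)}\Lambda^{O(L+\log m')}$ one can compute a list $\mathcal L\subseteq([n]\cup\{\bot\})^L$ with the following property.

Consider any collection of non-empty pools $Y\subseteq[n]$, each belonging to a round in $[L]$, and at most $m'$ observers.
Each observer has a sequence $(V_s)_s\in\mathcal V$ and watches at most one pool $Y_s$ of each round $s$, where $|V_s|\le\Lambda|Y_s|$.
Then there is a choice of rows $v(Y)\in Y$ such that, for every observer, $\mathcal L$ contains the sequence whose $s$th entry is $v(Y_s)$ if $Y_s$ exists and $v(Y_s)\in V_s$, and $\bot$ otherwise.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
We compute $\mathcal L$ for $\mathcal V=\bigcup_a\mathcal V_a$, $\Lambda=16/\eta$, and $m'=(8K+4)m$.
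This takes small time.

Fix $\sigma$.
We place $8K+4$ observers at each column $a$.
They use the sequence from Lemma~\ref{lem:supersets}, and together they watch all pools near $a$.
We choose rows from the pools as in Lemma~\ref{lem:choice}.
By Lemma~\ref{lem:cheap}, the resulting certificate has weight at most $(1+O(\eps))F(\sigma)$.
Its view at $a$ is determined by the following data.
\begin{itemize}
\item The numbers $P_c(a-1)$ and $P_c(a)$. There are at most $(2m+2)^k$ possibilities.
\item A tuple of $8K+4$ members of $\mathcal L$ and a role for each of their entries. An entry is unused, or it is a marker with one of the at most $K$ frames of its round that $a$ fits, or it provides the lower bound of one of the at most two segments containing $a$. By Lemma~\ref{lem:supersets}(ii), this accounts for all markers and all bounds that are not coarse.
\item For each round, either the information that $a$ is a checkpoint or one of at most $K$ frames.
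\item The coarse bounds. The segments containing $\{a-1,a\}$ grow with $s$, so their units form a non-decreasing sequence of powers of two. Given the unit $\gamma$, the coarse bounds are multiples of $\gamma$ within distance $9\gamma$ of $a$. The same holds for $\{a,a+1\}$. There are $2^{O(L+\log N)}$ possibilities.
\end{itemize}
We enumerate these data without knowing $\sigma$ and obtain a small list of views for each column.
The trellis defined by these lists contains the above certificate for every $\sigma$.
The lower bound on its values is Lemma~\ref{lem:sound}.
\end{proof}

\section{The savings.}\label{sec:savings}

We now take the ones of $M$ into account.

\begin{lemma}\label{lem:S}
In small time, one can construct a trellis with $|\val(\sigma)+S(\sigma)|\le O(\eps)(\nu+F(\sigma))$ for all $\sigma$.
\end{lemma}

Rows with $\nu_i=0$ have no saving, and we ignore them in this section.
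The \emph{scale} of row $i$ is $u_i:=\lceil\log_2\nu_i\rceil$.
We use the truncated saving
\[
 S'_i:=\max\Bigl\{0,\ \min\{\rho_i,E2^{u_i}\}+\max_c\bigl(2\chi_{ic}-\mu_c(I_i)\bigr)\Bigr\}\,.
\]
If $\rho_i\le E2^{u_i}$, then $S'_i=S_i$.
Otherwise $0\le S'_i\le S_i\le2\nu_i\le2\eps\rho_i$.
So the truncation changes $S$ by at most $2\eps F$.

\subparagraph{Groups.}
We treat each scale $u$ separately.
While rows of scale $u$ remain, we take a column that is crossed by the largest number of them.
Let $2^d$ be this number rounded down to a power of two.
We remove $2^d$ of the rows crossing the column and call them a \emph{group} of \emph{type} $(u,d)$.
All rows in groups of type $(u,d)$ were present when the first such group was formed.
Hence fewer than $2^{d+1}$ of them cross any column.
The sum of $2^{d+u}$ over all groups is at most $2\nu$.

From each group we discard the $\lfloor\eps2^d\rfloor$ rows with the smallest left ends and the $\lfloor\eps2^d\rfloor$ rows with the largest right ends.
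The discarded rows have total saving at most $8\eps\nu$.
The other rows form the \emph{core} of the group.
A column that is crossed by a row of the core is crossed by more than $\eps2^d$ rows of the group.
Therefore fewer than $2E$ cores of each type contain a row that crosses a given column.

\begin{lemma}\label{lem:sample}
There is a number $p=O(k^2E^4)$ with the following property.
For each core of scale $u$, one can compute in small time a multiset of $p$ of its rows such that, for all $\sigma$, the averages of $S'_i$ over the multiset and over the core differ by at most $\eps2^u$.
\end{lemma}

The proof uses a uniform convergence bound and is given in Appendix~\ref{app:sample}.

We call the members of these multisets \emph{items}.
An item inherits the interval and the truncated saving $S'$ of its row, and the type $(u,d)$ of its group.
Its \emph{weight} $\omega$ is the cardinality of its core divided by $p$, and its \emph{size} is $2^{d+u}/p$.
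The size is at least $\omega2^u\ge\omega S'/2$, and the total size of all items is at most $2\nu$.
Each column is crossed by at most $p':=2Ep$ items of each type.
For $\tilde S:=\sum_{\text{items}}\omega S'$ we have shown that
\begin{equation}\label{eq:tilde}
 |\tilde S(\sigma)-S(\sigma)|\le O(\eps)(\nu+F(\sigma))\qquad\text{for all }\sigma\,.
\end{equation}

There can be $\Theta(\log^2N)$ types, so a small trellis cannot follow all items at once.

\begin{lemma}\label{lem:items}
For each column, one can compute in small time a list of sets of items with the following property.
For every $\sigma$ there is a set $J$ of items such that the items outside $J$ contribute $O(\eps)\nu$ to $\tilde S(\sigma)$, and every set of items from $J$ that cross a column is in the list of that column.
\end{lemma}
\begin{proof}
An item of scale $u$ with interval $I$ is \emph{$c$-medium} if $\eps2^u\le\mu_c(I)\le(E+2)2^u$.
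Consider an item that is not $c$-medium for any $c$.
In the definition of $S'$, an index $c$ with $\mu_c(I)>(E+2)2^u$ yields a negative value.
An index with $\mu_c(I)<\eps2^u$ yields at most $2\mu_c(I)$.
So the item has $S'\le2\eps2^u$, and all such items together contribute at most $4\eps\nu$.

The \emph{key} of an item of type $(u,d)$ is $d+2u$.
Let $p'':=p'(2+E(E+2))$ and $\Delta:=\lceil\log_2(4kEp'')\rceil$.
A $c$-medium item of type $(u',d')$ \emph{$c$-dominates} a $c$-medium item of type $(u,d)$ if their intervals intersect, $u\ge u'$, and $d+2u\le d'+2u'-\Delta$.

Fix a $c$-medium item of type $(u',d')$ with interval $I'$, and a type $(u,d)$ with $u\ge u'$.
At most $2p'$ items of this type cross an end of $I'$.
At most $p'\mu_c(I')/(\eps2^u)\le p'E(E+2)$ items of this type are $c$-medium and lie inside $I'$.
So the fixed item $c$-dominates at most $p''$ items of each type.
Their total size is at most
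\[
 \sum_{u\ge u'}\ \sum_{d\le d'+2u'-2u-\Delta}p''\,\frac{2^{d+u}}p\ \le\ 4p''2^{-\Delta}\,\frac{2^{d'+u'}}p\ \le\ \frac\eps k\cdot\frac{2^{d'+u'}}p\,.
\]
Summing over all items and all $c$, the dominated items have total size at most $2\eps\nu$.
They contribute at most $4\eps\nu$.
Let $J_c$ be the set of $c$-medium items that are not $c$-dominated, and let $J:=\bigcup_cJ_c$.

Now fix a column and an index $c$, and consider the items of $J_c$ that cross the column.
Let $\varphi(u)$ be the largest key among those of scale at most $u$, or zero if there are none.
The function $\varphi$ is non-decreasing and has $O(\log N)$ arguments and possible values.
So there are $N^{O(1)}$ possibilities for it.
Since none of the items is $c$-dominated, those of scale $u$ have keys in $(\varphi(u)-\Delta,\varphi(u)]$.
This leaves at most $\Delta p'$ candidates per scale.
We enumerate a function $\varphi$ for each $c$ and list all subsets of the resulting $O(k\Delta p'\log N)$ candidates.
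\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
A vertex in layer $j$ stores the numbers $P_c(j-1)$ and $P_c(j)$, which determine its letter, and a listed set of items crossing $j$.
For each of these items, with row $i$ and scale $u$, it stores an index $c^*\in[k]$ and $k$ counters.
The $c$th counter is the number of multiples of $\eps2^u$ in the real interval $(P_c(l_i-1),P_c(j)]$, capped at $E^2+1$.
The counters can be initialized at $j=l_i$ and updated along arcs using only the stored prefix sums.
Adjacent vertices have to agree on the common prefix sums, on the items that cross both columns, and on their indices $c^*$.
We require $P_c(0)=0$.
The trellis is small, and a path follows each item either along its whole interval or not at all.

A followed item adds $-\omega\,\sigma_{c^*}(j)(2M_{i,j}-1)$ to the weight of the vertex in layer $j$.
In layer $r_i$ it also adds $-\omega\tilde\rho$, where $\tilde\rho:=\eps2^u(x-1)$ and $x$ is its smallest counter.
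We have
\[
 \min\{\rho_i,E2^u\}-2\eps2^u\le\tilde\rho\le\min\{\rho_i,E2^u\}\,.
\]
In total the item adds $-\omega(\tilde\rho+2\chi_{ic^*}-\mu_{c^*}(I_i))\ge-\omega S'_i$.
Since all $S'_i$ are non-negative, $\val(\sigma)\ge-\tilde S(\sigma)$.

Conversely, consider the path that follows the items of $J$ with $S'>0$, each with its best index $c^*$.
By Lemma~\ref{lem:items}, this path exists and has weight at most $-\tilde S(\sigma)+O(\eps)\nu$.
The lemma follows from \eqref{eq:tilde}.
\end{proof}

\section{A PTAS for general instances.}\label{sec:general}

The error in Lemma~\ref{lem:S} depends on the number of ones.
A reference solution lets us replace this number by the cost of that solution.

\begin{lemma}\label{lem:reference}
Given a gapless matrix $M$ and a solution $b=(b_1,\dots,b_k)$, one can construct in small time a trellis such that
$|\val(\sigma)-\cost_M(\sigma)|\le\eps(\cost_M(\sigma)+\cost_M(b))$ for all $\sigma$.
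\end{lemma}
\begin{proof}
We assign each row to a closest string of $b$.
Let $M^x$ consist of the rows assigned to $b_x$, with zero and one exchanged in all columns where $b_x$ has a one.
Let $\sigma^x$ result from the same exchanges in all strings of $\sigma$.
Then $\cost_M(\sigma)=\sum_x\cost_{M^x}(\sigma^x)$, and the matrices $M^x$ contain $\cost_M(b)$ ones in total.

We apply Lemmas~\ref{lem:F} and~\ref{lem:S} to each $M^x$ and undo the exchanges in the letters of the two trellises.
We take the product of all $2k$ trellises and add $\cost_M(b)$ to the vertex weights of the first layer.
By \eqref{eq:split}, the error is $O(\eps)(\cost_M(\sigma)+\cost_M(b))$.
It remains to divide $\eps$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ptas} and~\ref{thm:trellis}]
We apply Lemma~\ref{lem:reference} with accuracy $1/5$ to an arbitrary solution $b$.
Let $b'$ be spelled by a shortest path, which we can compute because the trellis is acyclic.
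Then
\[
 \tfrac45\cost_M(b')-\tfrac15\cost_M(b)\le\val(b')\le\tfrac65\opt+\tfrac15\cost_M(b)\,,
\]
and thus $\cost_M(b')-3\,\opt\le\frac12(\cost_M(b)-3\,\opt)$.
We replace $b$ by $b'$ and repeat.
Costs are integers below $N$, so after $\lceil\log_2N\rceil$ iterations we have $\cost_M(b)\le3\,\opt$.

Now $\cost_M(b)\le3\,\cost_M(\sigma)$ for all $\sigma$.
Lemma~\ref{lem:reference} with accuracy $\eps/4$ therefore gives the trellis of Theorem~\ref{thm:trellis}.
A shortest path in it spells a solution of cost at most $\frac{1+\eps}{1-\eps}\opt$, which proves Theorem~\ref{thm:ptas} after rescaling $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For the first statement, we compute a shortest path in the product of $\mathcal P$ and the trellis of Theorem~\ref{thm:trellis}.

For (a), we replace each column by a block of columns and each symbol by a unit vector.
This keeps the matrix gapless and doubles all distances.
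For each block, $\mathcal P$ has one path of weight zero per allowed tuple, and consecutive blocks are joined by all possible arcs.

For (b), the solution consists of the haplotypes of all individuals, and the reads of an individual are compared only with its own haplotypes.
We apply Theorem~\ref{thm:trellis} to each individual and extend the letters in all possible ways to the other haplotypes.
A vertex of $\mathcal P$ records a letter together with the parental haplotypes that each child inherits at this column.
It exists if the letter is consistent with this inheritance.
The arcs carry the recombination costs.
We take the product of these constantly many trellises.

For (c), we use the reduction of Fomin et al.~\cite{FGL20}.
We take $k=2^r$ strings indexed by $x\in\{0,1\}^r$ and allow in each column the tuples $(\langle x,y\rangle)_x$ for $y\in\{0,1\}^r$.
The inner product is taken over $\mathrm{GF}(2)$ or over the Boolean semiring.
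Choosing an $x$ for each row and a $y$ for each column is the same as choosing a factorization of inner dimension $r$, so (a) applies.

For the last statement, we double each column.
We encode $0$ by $00$, $1$ by $11$, and each of the $h$ inner wildcards by $01$.
The new matrix is gapless.
We let $\mathcal P$ force each solution string to be equal on the two copies of each column.
A solution of original cost $C$ now costs $2C+h$, and the claim follows.
\end{proof}

\section{Unbounded ploidy.}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from \textsc{Unary Bin Packing}.
We are given $\kappa$ bins of capacity $B$ and objects of sizes $a_1,\dots,a_R$, all encoded in unary, and we ask whether the objects can be packed into the bins.
This problem is NP-hard.
Jansen et al.~\cite{JKMS13} showed that it is W[1]-hard with parameter $\kappa$, and that under ETH it cannot be solved in time $f(\kappa)\ell^{o(\kappa/\log\kappa)}$ on inputs of length $\ell$.

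We set $k:=3\kappa$ and first build a gapless matrix over a larger alphabet.
Its columns form \emph{zones} $Z_{-1},\dots,Z_{R+1}$, each with positions $0,\dots,B+1$.
Between consecutive zones there is one \emph{link} column.
For $0\le r\le R+1$ and $x\in[\kappa]$ we create the following rows.
All of them have the symbol $(r,x)$ in every zone column that they cross.
\begin{itemize}
\item A \emph{heavy} row $A_{r,x}$ from position $0$ of $Z_{r-1}$ to position $0$ of $Z_r$, with $0$ in the link column.
\item A heavy row $A'_{r,x}$ from position $B+1$ of $Z_{r-1}$ to position $B+1$ of $Z_r$, with $1$ in the link column.
\item If $1\le r\le R$, a \emph{light} row for each $t\in\{0,\dots,B\}$. It extends from position $t$ of $Z_{r-1}$ to position $\min\{t+a_{r,x},B+1\}$ of $Z_r$ and has $0$ in the link column. Here $a_{r,1}:=a_r$, and $a_{r,x}:=0$ for $x>1$.
\end{itemize}
The entries of light rows in link columns are \emph{soft}.
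All other entries are \emph{hard}.

\begin{lemma}\label{lem:reduction}
The objects can be packed if and only if the rows can be assigned to $k$ strings without a mismatch in a hard entry.
\end{lemma}
\begin{proof}
Suppose that there is such an assignment, and let $0\le r\le R$.
The $3\kappa$ rows $A_{r,x},A'_{r,x},A_{r+1,x}$ conflict pairwise, either at position $0$ of $Z_r$ or in a link column.
So each string receives exactly one of them.
The same holds for the rows $A'_{r,x},A_{r+1,x},A'_{r+1,x}$, using position $B+1$.
Hence the strings of the rows $A_{r,x}$ are exactly the strings of the rows $A'_{r+1,x}$, in some order.
These bijections arrange the pairs $(r,x)$ into $\kappa$ chains.

Let $y_{r,x}$ be the largest $y$ such that the string of $A_{r,x}$ has the symbol $(r,x)$ at the positions $0,\dots,y$ of $Z_r$.
At position $B+1$ it has a symbol $(r+1,\cdot)$, so $0\le y_{r,x}\le B$.

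For $r\ge1$, let $(r-1,x')$ precede $(r,x)$ in its chain, and consider the light row for $(r,x)$ with $t=y_{r-1,x'}$.
It crosses position $0$ of $Z_r$, so it is assigned to the string of $A_{r,x}$ or to that of $A'_{r,x}$.
The second string has the symbol $(r-1,x')$ at position $t$ of $Z_{r-1}$, which rules it out.
Since $y_{r,x}\le B$, we obtain $y_{r,x}\ge y_{r-1,x'}+a_{r,x}$.
We use one bin per chain and put object $r$ into the bin of $(r,1)$.
Then no load exceeds $B$.

Conversely, suppose that we have a packing.
Let $y_r(j)$ be the load that the objects $1,\dots,r$ put on bin $j$.
For $0\le r\le R+1$ we choose a permutation $x_r$ of $[\kappa]$.
For $1\le r\le R$, it has to map the bin of object $r$ to $1$.
We index the strings by $[\kappa]\times\mathbb Z_3$ and assign $A_{r,x_r(j)}$ and $A'_{r+1,x_{r+1}(j)}$, as far as they exist, to the string $(j,r\bmod3)$.
For $0\le r\le R$, this string has the symbol $(r,x_r(j))$ in $Z_r$ up to position $y_r(j)$, and the symbol $(r+1,x_{r+1}(j))$ in the rest of $Z_r$.
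The requirements for one $r$ are consistent and concern only the columns from $Z_{r-1}$ to $Z_{r+1}$.
So they do not interfere with those for $r\pm3$.
In its hard entries, a light row for $(r,x_r(j))$ matches the string of $A_{r,x_r(j)}$ if $t\le y_{r-1}(j)$, and the string of $A'_{r,x_r(j)}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We encode the symbols by distinct binary words of equal length, replacing each zone column by a block of binary zone columns.
Lemma~\ref{lem:reduction} remains valid, since its proof does not restrict the alphabet of the strings.
Let the resulting matrix have $n_0$ rows and $m_0$ columns, and let $H:=(n_0m_0)^{\lceil1/\delta\rceil}$.
We replace each heavy row by $H$ copies and each zone column by $H$ adjacent copies.
The final matrix is gapless, has polynomial size, and satisfies $nm\le H^2n_0m_0$.

If there is a packing, then $\opt\le n_0$, because each light row has one soft entry.
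If $\opt<H$, then in an optimal solution each heavy row and each zone column has a copy without any mismatch.
Restricting to these copies gives an assignment as in Lemma~\ref{lem:reduction}, and thus a packing.
Finally,
\[
 (nm)^{1/2-\delta}\,n_0\le H^{1-2\delta}(n_0m_0)^{3/2}<H\,.
\]
So an $(nm)^{1/2-\delta}$-approximation decides the bin packing instance.
Since $k=3\kappa$, all three lower bounds carry over.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:choice}}\label{app:choice}

\begin{proof}
By adding rounds without pools and with $V_s=\emptyset$, we may assume that $L$ is a square and $L\ge\log_2m'+5$.

\subparagraph{Hashing.}
Let $p\in[n,2n]$ be a prime and $\Omega:=\mathbb Z_p^2$.
A seed $x=(x',x'')\in\Omega$ defines $h_x(i):=(x'i+x'')\bmod p$.
For a uniformly random seed, these values are uniform and pairwise independent.
We call $x$ \emph{good} for $Y$ if some $i\in Y$ has $h_x(i)|Y|<64p$, and we call such a row a \emph{witness}.
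If $|Y|\le64$, every seed is good.
Otherwise the expected number of witnesses is at least $64$, and by Chebyshev's inequality at most a $1/64$ fraction of the seeds is not good.

Let $Z(V,x):=\{i\in V:h_x(i)|V|<64\Lambda p\}$.
For a random seed, $\Ex|Z(V,x)|\le64\Lambda+1$.
If $|V|\le\Lambda|Y|$, then every witness for $Y$ that lies in $V$ belongs to $Z(V,x)$.

\subparagraph{Expanders.}
There is a constant $d$ such that, for every $r$, one can efficiently construct a $d$-regular multigraph on $r^2$ vertices whose normalized adjacency matrix $W$ has all non-trivial eigenvalues in $[-1/64,1/64]$.
A constant power of the Margulis--Gabber--Galil graph has this property~\cite[Section~8]{HLW06}.
We use one such graph on $\Omega$ and one on $[L]$, and two standard consequences of the eigenvalue bound.

First, let $\Pi$ and $\Pi'$ be coordinate projections onto subsets of $\Omega$ of density at most $1/64$.
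Then $\|\Pi W^j\Pi'\|\le1/32$ for all $j\ge1$.
So a random walk with uniform start lies in prescribed sets of density at most $1/64$ at $t$ prescribed times with probability at most $32^{1-t}$.

Second, let $\emptyset\ne A\subseteq[L]$ have the neighborhood $A'$.
Then $|A|^2/|A'|\le\|W\mathbf 1_A\|^2\le|A|^2/L+|A|/64^2$, and thus $|A'|\ge\min\{L/2,2|A|\}$.

\subparagraph{The list.}
Let $\Xi$ be the set of all sequences $(x_{j_1},\dots,x_{j_L})$ such that $x_1,\dots,x_L$ is a walk on $\Omega$ and the distances between $s$ and $j_s$ in the graph on $[L]$ sum to at most $L$.
Then $|\Xi|\le p^22^{O(L)}$.
For independent uniform shifts $\tau_1,\dots,\tau_L\in\Omega$, the expectation of
\[
 \sum_{(V_s)\in\mathcal V}\ \sum_{\xi\in\Xi}\ \prod_{s=1}^L\bigl(1+|Z(V_s,\xi_s+\tau_s)|\bigr)
\]
is at most $|\mathcal V|\,|\Xi|\,(64\Lambda+2)^L$.
We fix the shifts one after another without increasing the conditional expectation.
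This expectation is easy to compute because the factors of each product are independent.
We let $\mathcal L$ be the union of the product sets $\prod_s(Z(V_s,\xi_s+\tau_s)\cup\{\bot\})$ over all $(V_s)\in\mathcal V$ and $\xi\in\Xi$.
The running time is as claimed.

\subparagraph{The choice.}
Now let pools and observers be given, and let $x_1,\dots,x_L$ be a random walk on $\Omega$.
For a fixed observer, let $B_s$ be the set of all $x$ such that $x+\tau_s$ is not good for $Y_s$.
If $Y_s$ does not exist, let $B_s:=\emptyset$.
For a non-empty set $A\subseteq[L]$, let $r(A)$ be the least radius for which the ball around $A$ has at least $L/2$ vertices.
We call $A$ \emph{blocked} if $x_j\in B_s$ for all $s\in A$ and all $j$ within distance $r(A)$ of $s$.
This event restricts the walk at $L/2$ or more times, so it has probability at most $32^{1-L/2}$.
Since $m'\,2^L\,32^{1-L/2}<1$, there is a walk for which no set is blocked for any observer.
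We fix such a walk.

For a pool $Y$ of round $s$, let $j(Y)$ be a vertex closest to $s$ such that $x_{j(Y)}+\tau_s$ is good for $Y$, and let $v(Y)$ be a witness.
If there is no such vertex, we choose $v(Y)$ arbitrarily.
This rule does not refer to any observer.

Fix an observer.
Let $A_r$ be the set of rounds $s$ for which $Y_s$ exists and $x_j\in B_s$ for all $j$ within distance $r$ of $s$.
If $A_r\ne\emptyset$, then $r<r(A_r)$, because $A_r$ is not blocked.
The ball of radius $r$ around $A_r$ thus has fewer than $L/2$ vertices, and expansion gives $2^r|A_r|<L/2$.
Hence all $j(Y_s)$ exist, and their distances from $s$ sum to $\sum_{r\ge0}|A_r|\le L$.
We set $j_s:=j(Y_s)$, or $j_s:=s$ if $Y_s$ does not exist.
Then $(x_{j_s})_s\in\Xi$.
If $v(Y_s)\in V_s$, then $v(Y_s)\in Z(V_s,x_{j_s}+\tau_s)$.
So the sequence of the observer is in $\mathcal L$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

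We use Maurer's vector contraction inequality~\cite{Mau16}.
Let $\mathcal F$ be a finite class of functions with values in $\mathbb R^D$, and let $\psi\colon\mathbb R^D\to\mathbb R$ be $\lambda$-Lipschitz in the Euclidean norm.
Then for all arguments $i_1,\dots,i_p$ and independent uniform signs $\xi_x,\xi_{xy}$,
\[
 \Ex\max_{f\in\mathcal F}\sum_{x=1}^p\xi_x\psi(f(i_x))\le\sqrt2\,\lambda\ \Ex\max_{f\in\mathcal F}\sum_{x=1}^p\sum_{y=1}^D\xi_{xy}f_y(i_x)\,.
\]

\begin{proof}
All rows of the core cross a common column $q$.
In each string $\sigma_c$, we keep only the $(E+2)2^u$ ones closest to $q$ in $[1,q]$, and equally many in $[q+1,m]$.
If this changes $\sigma_c$ within $I_i$, then $\mu_c(I_i)\ge(E+2)2^u$ both before and after the change.
Such an index $c$ does not affect $\min\{\rho_i,E2^u\}$, and it cannot yield a positive value in the definition of $S'_i$.
So $S'_i$ is unchanged for all rows of the core.
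We may therefore restrict our attention to solutions with at most $h:=2(E+2)2^u$ ones per string.

Let $i_1,\dots,i_p$ be rows of the core, and let $e_x\in\{0,1\}^m$ indicate the ones of row $i_x$.
By the Cauchy--Schwarz inequality, for each $c$,
\[
 \Ex\max_\sigma\sum_x\xi_x\chi_{i_xc}\le\sqrt h\ \Ex\Bigl\|\sum_x\xi_xe_x\Bigr\|_2\le\sqrt{hp2^u}\,.
\]
The sets $\{x:j\in I_{i_x}\}$ form one chain for $j\le q$ and one for $j>q$.
Doob's maximal inequality, applied to both chains, gives
\[
 \Ex\max_\sigma\sum_x\xi_x\mu_c(I_{i_x})\le h\ \Ex\max_j\Bigl|\sum_{x:\,j\in I_{i_x}}\xi_x\Bigr|\le4h\sqrt p\,.
\]
The value $S'_i$ is a fixed $4$-Lipschitz function of the $2k$ numbers $\chi_{ic}$ and $\mu_c(I_i)$.
By the contraction inequality, $\Ex\max_\sigma\sum_x\xi_xS'_{i_x}=O(kE2^u\sqrt p)$.

The \emph{error} of a sequence $(i_1,\dots,i_p)$ is the largest absolute difference, over all $\sigma$, between its average of $S'_i$ and that of the core.
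For the all-zero solution both averages vanish, so the error is at most the sum of the two one-sided maxima.
By the standard symmetrization inequality, a uniformly random sequence has expected error $O(kE2^u/\sqrt p)$.
For a suitable $p=O(k^2E^4)$, this is at most $\eps2^u/9$.
So at least two thirds of all sequences have error at most $\eps2^u/3$.
We call them \emph{accurate}.

It remains to find a sequence of small error deterministically.
The \emph{distance} of two sequences is the largest absolute difference of their averages over all $\sigma$.
The two averages depend on $\sigma$ only through $4pk$ integers $\chi_{ic},\mu_c(I_i)\in[0,m]$.
We can enumerate all attainable vectors of these integers column by column, and thus compute the distance in small time.
We do so for all pairs of the at most $n^p$ sequences.
We then select a sequence that is within distance $2\eps2^u/3$ of more than half of all sequences.
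Every accurate sequence qualifies, so the selection is possible.
The selected sequence is within distance $2\eps2^u/3$ of an accurate one, and thus its error is at most $\eps2^u$.
\end{proof}

\end{document}
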